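\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\E{\mathbb{E}}

\begin{document}

\title{Failure of the discontinuous equation of state for Griffiths ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An essential singularity in the density of Yang-Lee zeroes has been used
to predict a scaling law for disordered ferromagnets in which the
magnetization jumps on the critical isotherm. We prove that this law
fails for bond-diluted and random-bond Ising ferromagnets in three or
more dimensions, whatever the temperature dependence of its field scale.
The proof rests on an infrared bound that requires no symmetry of the
couplings.
\end{abstract}

\maketitle

Quenched disorder lowers the ordering temperature of a ferromagnet from
its pure value $T_G$ to a smaller value $T_c$. Between the two, rare
regions with few impurities remain locally ordered, and they make the
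free energy singular at zero field\cite{Griffiths}. In the Yang-Lee
description\cite{LY}, such regions produce zeroes at arbitrarily small
angles $\theta$, with a density that is expected to vanish as
$g_0e^{-A/\theta}$\cite{Bray}.

Our subject is the point $T_c$, where this Griffiths phase meets the
ferromagnet. Chan, Goldenfeld and Salamon\cite{CGS} proposed that the
same density governs the critical region, with $A\to0$ as the distance
$t$ from the transition goes to zero. Up to a smooth background, the
magnetization in a field $h$ is then
\begin{equation}\label{cgs}
M(h,t)\propto\int_0^\pi d\theta\,
\frac{h\,g_0e^{-A(t)/\theta}}{h^2+\theta^2/4}.
\end{equation}
This jumps at $h=0$ on the critical isotherm, and they found it
consistent with data on $\mathrm{La_{0.7}Ca_{0.3}MnO_3}$. Renormalization
group calculations predict instead a continuous transition\cite{Folk}.
Continuity has been proved for the pure Ising model\cite{ADS}, using an
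infrared bound\cite{FSS} that depends on reflection symmetry. It was
recently proved for percolation\cite{perc} and for random-cluster models
with $1<q<2$\cite{FK}. We know of no rigorous result that tests the
isotherm of Eqn.~(\ref{cgs}) for quenched disorder in three dimensions.

In this Letter we prove that Eqn.~(\ref{cgs}) is impossible in the Ising
model from which it was derived, for any strength of disorder and any
function $A(t)$. Its behavior at $h\gg A$ forces the magnetization to
survive down to fields near $A^{d/2}$ in dimension $d\ge3$, whereas
Eqn.~(\ref{cgs}) makes it disappear for $h\ll A$. We stop short of
proving that the transition is continuous: a jump accompanied by
sufficiently singular corrections is not excluded.

The mechanism is as follows. Two adjacent magnetized regions must respond
to a field together, unless they are separated by a wall on which the
magnetization nearly vanishes. A regular critical isotherm leaves too few
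such sites to form walls. The coherent regions are then too large for the
field scale $A$.

\bigskip
\noindent{\it Model and main result:-\/}
Spins $\sigma_x=\pm1$ on $\mathbb Z^d$, $d\ge3$, have weight
$\exp(K\sum J_{xy}\sigma_x\sigma_y+h\sum\sigma_x)$. The nearest-neighbor
couplings are independent and identically distributed in
$\{0\}\cup[J_-,1]$, with $J_->0$. The critical coupling $K_c$ is assumed
finite, and $t=K_c-K\in[0,K_c/2]$. Infinite-volume averages are limits of
boxes with free boundaries. We write $m_x=\langle\sigma_x\rangle$,
$G_{xy}=\langle\sigma_x\sigma_y\rangle$ and
$\Gamma_{xy}=G_{xy}-m_xm_y$. With $\E$ the disorder average, $M=\E m_0$
and $\chi=\partial_hM$. The limits as $h\downarrow0$ at $t=0$ are
$m_x^+$, $G^+_{xy}$ and $M_0$.

{\it Theorem.} Suppose that, for some $\eta>0$,
\begin{equation}\label{iso}
M(h,0)=M_0+\chi_0h+O(h^{1+\eta}),\qquad M_0>0.
\end{equation}
Let $h_1(t)>0$ and $\delta(t)$ tend to zero as $t\downarrow0$, with
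\begin{equation}\label{delta}
M(h_1,0)-M(h_1,t)+\int_0^{h_1}\!\sqrt{\chi(h,t)}\,dh\le\delta.
\end{equation}
Then $M(\delta^\gamma,t)\to M_0$ for every $0<\gamma<d$.

We assume Eqn.~(\ref{iso}) from now on, and apply the theorem to
Eqn.~(\ref{cgs}) at the end. Three standard tools are used. By the
Griffiths inequalities\cite{GKS}, $m$ and $G$ increase with all couplings
and fields, and $m_x\ge G_{xy}m_y$. By the GHS inequality\cite{GHS},
$\Gamma$ decreases as nonnegative fields increase, so that
$h\sum_y\Gamma_{xy}\le1$. By the FKG inequality\cite{FKG}, multiplying
the weight by an increasing function raises the average of every
increasing function. The letters $c$ and $C$ denote positive constants.

\bigskip
\noindent{\it Locality of the magnetization:-\/}
Let $a_L^+$ and $a_L^0$ be the magnetizations at the center of the cube
$|x|\le L$ (maximum norm), with plus and free boundaries. In any region
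containing the cube of radius $l\ge1$, add a field $2dK$ on the shell
$|y|=l$. Whatever the spins outside, the shell then feels at least the
field of a plus boundary. Hence FKG and GHS give
\begin{equation}\label{shell}
a_l^+-m_0\le2dK\sum_{|y|=l}\Gamma_{0y}.
\end{equation}
Apply this in the free cube of radius $L$ and sum over $l\le L$. Since
$a_l^+$ decreases with $l$, we find $a_L^+-a_L^0\le2dK/(hL)$. In a larger
region, switching off the field outside this cube lowers $m_0$ by at most
$a_L^+-a_L^0$, and by GHS it lowers it by at least
$h\sum_{|y|>L}\Gamma_{0y}$. Thus
\begin{equation}\label{tail}
\sum_{|y|>L}\Gamma_{0y}\le\frac{2dK}{h^2L}.
\end{equation}
In particular, local susceptibilities converge in the infinite-volume
limit for $h>0$, and $\chi=\E\sum_y\Gamma_{0y}$.

Now set $t=0$. Concavity and Eqn.~(\ref{iso}) give
$\chi_0-Ch^\eta\le\chi(h,0)\le\chi_0$. Each $\Gamma_{0y}$ grows as the
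field is lowered, so at every field $h'<h$,
\[
\E\sum_{|y|>L}\Gamma_{0y}\le Ch^\eta+\frac{C}{h^2L}.
\]
The choice $h=L^{-1/(2+\eta)}$ makes this $CL^{-\omega}$, where
$\omega=\eta/(2+\eta)<1$. We sum Eqn.~(\ref{shell}) over $L<l\le2L$ and
let $h'\downarrow0$. If $m_x^{(L)}$ is the zero-field magnetization at
$K_c$ in the plus cube of radius $L$ about $x$, the result is
\begin{equation}\label{rate}
\E\,[m_x^{(L)}-m_x^+]\le CL^{-1-\omega}.
\end{equation}
Note that $m_x^{(L)}$ decreases to $m_x^+$. A wall of size $L$ has
density at least of order $1/L$, so the exponent exceeds the value needed
to build one.

\bigskip
\noindent{\it An infrared bound for arbitrary couplings:-\/}
Consider any finite ferromagnet with couplings $K_{xy}\ge0$ and field
$h\ge0$. For a real function $f$, let $w_x=\sum_z\Gamma_{xz}f_z$ and
$I_{xy}=m_yw_x-m_xw_y$. We claim that
\begin{equation}\label{ir}
\sum_{\langle xy\rangle}K_{xy}I_{xy}^2+h\sum_xw_x^2\le\sum_xf_xw_x.
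\end{equation}
The proof combines the equivalence between two Ising models and a
four-state clock model\cite{Suzuki} with the idea behind the diamagnetic
inequality\cite{BFS}.

Treat the field as a bond to an extra spin fixed at $+1$, for which $m=1$
and $w=0$. Take two independent copies $\sigma,\sigma'$ and put
$z_x=(\sigma_x+i\sigma'_x)/(1+i)$, a fourth root of unity which equals
$1$ at the extra spin. Then $2\bar z_xz_y=e_{xy}+ij_{xy}$, where
\[
e_{xy}=\sigma_x\sigma_y+\sigma'_x\sigma'_y,\qquad
j_{xy}=\sigma_x\sigma'_y-\sigma'_x\sigma_y.
\]
Orient the bonds, twist each by a real angle $\phi_{xy}$, and define
\[
Z(\phi)=\sum_z\exp\sum_{\langle xy\rangle}K_{xy}
\left(e^{-i\phi_{xy}}\bar z_xz_y+{\rm c.c.}\right).
\]
Expand the exponential. Every monomial in $z$ and $\bar z$ has a
nonnegative sum, and the twist only multiplies it by a phase. Therefore
$Z(\phi)\le Z(0)$. The exponent equals $\sum K(e\cos\phi+j\sin\phi)$, so
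at second order in $\phi$,
\[
\Big\langle\Big(\sum K\phi j\Big)^2\Big\rangle
\le\sum K\phi^2\langle e\rangle\le2\sum K\phi^2.
\]
For $F=\sum f_x(\sigma_x-\sigma'_x)$, independence of the copies gives
$\langle F^2\rangle=2\sum f_xw_x$ and $\langle Fj_{xy}\rangle=2I_{xy}$.
Taking $\phi=I$ and using the Schwarz inequality, we obtain
$(2\sum KI^2)^2\le(2\sum fw)(2\sum KI^2)$. This is Eqn.~(\ref{ir}), the
bonds to the extra spin supplying the term in $h$.

For $f$ of finite support, Eqn.~(\ref{ir}) passes to infinite volume. For
$f\equiv1$ we have $w_x=\partial_hm_x$. Averaging, dividing by the volume
and using Eqn.~(\ref{tail}) then gives
\begin{equation}\label{irav}
\E\,[J_{xy}(m_y\partial_hm_x-m_x\partial_hm_y)^2]\le C\chi.
\end{equation}

\bigskip
\noindent{\it Yang-Lee zeroes and the latent heat:-\/}
We next show that the order at $T_c$ is visible locally just above $T_c$.
If $G^0(t)$ is the zero-field correlation function, then almost surely
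\begin{equation}\label{lro}
\lim_{t\downarrow0}G^0_{xy}(t)\ge m_x^+m_y^+
\quad\hbox{for all }x,y.
\end{equation}
For translation-invariant couplings this follows from a theorem of
Raoufi\cite{Raoufi}. Our argument uses analytic continuation in the
field, as in the study of surface fields\cite{FP}.

The function $2d\sum\sigma_x-\sum J_{xy}\sigma_x\sigma_y$ is increasing,
so by FKG the state at $(h+2dt,t)$ dominates that at $(h,0)$. For
$\xi>2d$ it follows that $M_0\le M(\xi t,t)\le M(\xi t,0)$, and hence
$M(\xi t,t)\to M_0$. By the circle theorem\cite{LY}, these functions of
$\xi$ are analytic with nonnegative real part for $\Re\xi>0$. They are
bounded at $\xi=1$, hence locally bounded, and Vitali's theorem extends
the convergence to all $\xi>0$.

Let $E(h,t)=d\,\E[J_{xy}G_{xy}]$ for a bond $xy$. Computing a mixed
difference of the free energy in two ways,
\begin{multline*}
\int_0^t[E(3dt,s)-E(0,s)]\,ds\\
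=\int_0^{3dt}[M(h,0)-M(h,t)]\,dh=o(t).
\end{multline*}
By monotonicity, $E(3dt,t)\le E(0,0)+o(1)$. On the other hand, the state
at $(3dt,t)$ dominates the plus state at $T_c$. Since
$\sigma_x\sigma_y+\sigma_x+\sigma_y$ is increasing, it satisfies
\[
G_{xy}\ge G^+_{xy}-(m_x-m_x^+)-(m_y-m_y^+).
\]
The bracketed terms are nonnegative, and their means tend to zero. Thus
$d\,\E[J_{xy}G^+_{xy}]\le E(0,0)$. Because $G^+\ge G^0(0)$, the two agree
on every nonzero bond.

Lebowitz's inequality\cite{Leb} gives, at $t=0$,
\[
|G^+_{xy}G^0_{xz}-G^0_{xy}G^+_{xz}|\le G^+_{yz}-G^0_{yz}.
\]
The equality $G^0=G^+$ therefore propagates along any path of nonzero
bonds. The infinite cluster of such bonds is unique\cite{Grimmett}, and
$m^+$ vanishes outside it. Finally $G^+_{xy}\ge m_x^+m_y^+$, and
$G^0(t)\uparrow G^0(0)$ by exchanging two increasing limits. This proves
Eqn.~(\ref{lro}).

\bigskip
\noindent{\it Absence of demagnetized walls:-\/}
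Divide the lattice into blocks of side $b$, labeled by $i\in\mathbb Z^d$.
Call a block {\it linked\/} if the concentric cube of side $5b$ contains
at most one cluster of nonzero bonds with diameter $b$ or more. If $p$ is
the density of nonzero bonds, $M_0>0$ requires
$p(1-e^{-2K_c})\ge p_c$\cite{ACCN}. Hence $p>p_c$, and a block is linked
with probability tending to one as $b\to\infty$\cite{Grimmett}.

For $n\le\infty$, the {\it $n$-weight\/} of a linked block is the
positive part of $\overline{m^{(bn)}}-M_0/2$, where the bar is the
average over the block and $m^{(\infty)}=m^+$. Other blocks have weight
zero. An edge between adjacent blocks carries the smaller of their
weights. A block is {\it good\/} if its $\infty$-weight is positive.
Weights decrease with $n$, and by Eqn.~(\ref{rate}) their mean decrease
beyond level $n$ is at most $C(bn)^{-1-\omega}$.

A set $S$ of blocks {\it divides\/} a cube of $n=2^k$ blocks per side,
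$k\ge1$, if $S$ and its complement each fill at least a fraction
$q_k=2^{-d-1}k/(k+1)$ of it. Fix $0<\epsilon\le\omega/8$. The cube is
{\it sound\/} if, for every dividing $S$, the edges in the cube between
$S$ and its complement have total $n$-weight at least
$N(n)=c_0n^{d-1-\epsilon}$. We show by a multiscale induction that, for
suitable $c_0$ and $b\ge1/c_0$, the probability of being unsound obeys
\begin{equation}\label{sound}
P(n)\le n^{-\omega/2}.
\end{equation}
The constants in this induction do not depend on $b$ or $c_0$.

Put $\kappa=\omega/(20d)$, $k'=\lceil(1-\kappa)k\rceil$, $n'=2^{k'}$ and
$\lambda=n/n'$, so that $n^\kappa/2\le\lambda\le n^\kappa$. For large $n$,
$\Delta=q_k-q_{k'}\ge c/k^2$. Consider the subcubes of side $n'$ placed
on a grid of spacing $n'/2$. A subcube not divided by $S$ is either
nearly full or nearly empty. These two types cannot be neighbors on the
grid, because neighbors share half their volume.

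Suppose that $S$ divides the large cube. Of the $\lambda^d$ subcubes that
tile it, at least $\Delta\lambda^d$ are not nearly empty, and as many are
not nearly full. So either $\Delta\lambda^d/2$ subcubes are divided, or
there are $\Delta\lambda^d/2$ of each extreme type. In the second case
the divided subcubes separate the two types, and the isoperimetric
inequality for a cubic grid applies. In both cases at least
$c\lambda^{d-1}/k^2$ subcubes are divided.

Subcubes more than $10n'$ apart are sound independently. Except with
probability $(2\lambda)^{2d}P(n')^2$, at most $C$ of them are therefore
unsound. Each edge lies in at most $2^d$ subcubes, so the boundary of
every dividing $S$ then has $n'$-weight at least
\[
2^{-d}(c\lambda^{d-1}/k^2-C)N(n')\ge2N(n)
\]
for large $n$. The cube is sound unless its edges lose a total weight
$N(n)$ between levels $n'$ and $n$. Markov's inequality and the induction
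hypothesis give
\[
P(n)\le\frac{(2\lambda)^{2d}}{n'^{\,\omega}}
+\frac{Cn^{1+\epsilon}}{c_0b\,n'^{\,1+\omega}}\le Cn^{-3\omega/4}.
\]
This closes the induction above some $n_0$ independent of $b$ and $c_0$.
Now take $c_0=M_0/(4n_0^d)$. A cube with $n\le n_0$ is sound if all its
blocks have weight at least $M_0/4$. By the ergodic theorem, this has
probability tending to one as $b\to\infty$. We fix $b$ so large that
Eqn.~(\ref{sound}) holds for $n\le n_0$ and a block is good with
probability at least $0.9$. Constants may henceforth depend on $b$.

One more use of Markov's inequality replaces $n$-weights by
$\infty$-weights. With probability $1-Cn^{-\omega/2}$, every set dividing
the cube of blocks $Q_n=[0,n)^d$ has at least $N(n)/2$ boundary edges
joining good blocks. For any function $U$ on the blocks, let $\hat U_n$
be a median over $Q_n$. If $s$ lies strictly between $\hat U_{n/2}$ and
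$\hat U_n$, the set $\{U>s\}$ divides $Q_n$. Integrating over $s$, we
obtain on the same event, for all $U$,
\begin{equation}\label{median}
|\hat U_n-\hat U_{n/2}|\le Cn^{1+\epsilon-d}
{\sum_{Q_n}}'|U_i-U_j|.
\end{equation}
The prime restricts the sum to adjacent good blocks.

\bigskip
\noindent{\it Persistence of the magnetization:-\/}
We can now prove the theorem. Take $\epsilon$ small enough that
$\gamma(1+2\epsilon)<d$. Let $h_*=\delta^\gamma$, and let $\ell$ be the
power of two nearest to $\delta^{-1/(1+2\epsilon)}$. As $t\downarrow0$,
\begin{equation}\label{scales}
\ell^{1+\epsilon}\delta\to0,\qquad h_*\ell^d\to\infty.
\end{equation}
Since $M(h_*,t)\le M(h_*,0)\to M_0$, only a lower bound is needed. We may
suppose $h_*<h_1$, for otherwise Eqn.~(\ref{delta}) provides it.

A subscript $i$ will denote evaluation at a site of block $i$ where $m^+$
is largest. For a good block $m_i^+>M_0/2$, so this site lies in the
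infinite cluster. For adjacent good blocks, the two sites are thus joined
by a path of nonzero bonds of bounded length. On each such bond
$m_y\ge\tanh(KJ_-)m_x$, so the magnetizations along the path agree up to
a constant factor. With $u=w/m$ we have $I_{xy}=m_xm_y(u_x-u_y)$, and
therefore
\begin{equation}\label{path}
m_im_j|u_i-u_j|\le C\sum_{\rm path}|I_{xy}|.
\end{equation}
Each bond belongs to a bounded number of these paths.

Call a good block {\it faded\/} if $m_i(h_1,t)<M_0/4$. Since
$m_i(h_1,0)>M_0/2$, Eqn.~(\ref{delta}) bounds the probability of this by
$C\delta$. For adjacent good blocks define
\[
X_{ij}={\bf1}[i\hbox{ or }j\hbox{ faded}]
+\int_0^{h_1}\!m_im_j\Big|\partial_h\ln\frac{m_i}{m_j}\Big|\,dh,
\]
and set $X_{ij}=0$ for other pairs. Eqns.~(\ref{delta}), (\ref{irav}) and
(\ref{path}) give $\E X_{ij}\le C\delta$. For $h\le h_1$, let
$\rho_i=[m_i(h,t)/m_i(h_1,t)]^2\le1$. If neither block has faded, then
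$\rho_i,\rho_j\le Cm_im_j$. We also have
$|\rho_i-\rho_j|\le\max(\rho_i,\rho_j)|\ln(\rho_i/\rho_j)|$, and $m$
increases with $h$. It follows that $|\rho_i-\rho_j|\le CX_{ij}$ for all
adjacent good blocks and all $h\le h_1$.

Fix a large power of two $r$. From here on, a bar denotes the average
over the sites in the blocks of $Q_r$. Let $f$ be the uniform probability
on these sites, so that the right side of Eqn.~(\ref{ir}) is at most one.
With the corresponding $w$ and $u$, define
\[
U_i=\rho_i\min(1,u_i)\in[0,1].
\]
For adjacent good blocks, $|U_i-U_j|\le CX_{ij}+Cm_im_j|u_i-u_j|$. By
Eqns.~(\ref{ir}) and (\ref{path}) and the Schwarz inequality, the last
term sums to at most $Cn^{d/2}$ over $Q_n$. Adding Eqn.~(\ref{median})
over $n=2r,4r,\dots,\ell$ gives
\[
|\hat U_r-\hat U_\ell|\le
C\sum_n\Big(n^{1+\epsilon-d}\sum_{Q_n}X_{ij}+n^{1+\epsilon-d/2}\Big)
\]
with probability at least $1-Cr^{-\omega/2}$. The first part does not
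depend on $h$, and its mean is at most $C\ell^{1+\epsilon}\delta\to0$.
The second is at most $Cr^{-1/4}$, because $d\ge3$.

With probability tending to one, three quarters of the blocks in $Q_\ell$
are good and have not faded. On them $U_i\le Cw_i$, while
Eqn.~(\ref{ir}) gives $\sum w_i^2\le1/h$. Thus
$\hat U_\ell\le C(h_*\ell^d)^{-1/2}\to0$ for $h\ge h_*$. With probability
$1-Cr^{-\omega/2}-o(1)$, we conclude that
\begin{equation}\label{small}
\hat U_r\le Cr^{-1/4}+o(1)\quad\hbox{for all }h\in[h_*,h_1].
\end{equation}

It remains to show that a partial loss of magnetization would violate
this bound. Let $D(h)=\overline{m^+}-\overline m(h,t)$ and fix
$0<s<M_0/4$. With probability tending to one as $r\to\infty$, we have
$\overline{m^+}\ge M_0/2$, and more than half the blocks of $Q_r$ are
good. By Eqn.~(\ref{delta}), $D(h_1)\to0$ in probability. If
$D(h_1)<s<D(h_*)$, continuity provides a sample-dependent field
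$h\in[h_*,h_1]$ with $D(h)=s$.

At fixed $r$, and uniformly in $h\le h_1$, we have
$m_x\le m_x(h_1,0)=m_x^++o(1)$. Eqn.~(\ref{lro}) gives likewise
$G_{xz}\ge m_x^+m_z^+-o(1)$. We average over $z$ in
$\Gamma_{iz}=G_{iz}-m_im_z$ and in $m_i\ge G_{iz}m_z$. At the field just
chosen, every good block of $Q_r$ then satisfies
\begin{align*}
w_i&\ge m_i^+D-o(1)\ge sM_0/2-o(1),\\
m_i&\ge m_i^+\,\overline m^{\,2}-o(1)\ge M_0^3/32-o(1).
\end{align*}
Since $U_i\ge\min(m_i^2,m_iw_i)$, the median $\hat U_r$ exceeds a
positive number independent of $r$. For large $r$ this contradicts
Eqn.~(\ref{small}). The probability that $D(h_*)>s$ therefore vanishes as
$t\downarrow0$ and then $r\to\infty$. But $D\le1$, and
$\E D(h_*)=M_0-M(h_*,t)$ for every $r$. As $s$ is arbitrary, the theorem
follows.

\bigskip
\noindent{\it Consequences for scaling:-\/}
Suppose that, in addition to Eqn.~(\ref{iso}),
\begin{equation}\label{cross}
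M(h,0)-M(h,t)\le C[(A/h)^a+h]
\end{equation}
for small $h$ and $t$, where $0<a<1$ and $A(t)\to0$. Choose
$h_1=A^{a/(1+a)}$, at which the two terms are equal. The increment
$M(2h,t)-M(h,t)$ obeys a bound of the same form, so the Schwarz
inequality gives
\[
\int_h^{2h}\!\sqrt{\chi(h',t)}\,dh'\le C[A^{a/2}h^{(1-a)/2}+h].
\]
Summing over $h=h_1/2,h_1/4,\dots$ shows that Eqn.~(\ref{delta}) holds
with $\delta=Ch_1$. The theorem yields
\begin{equation}\label{final}
M(A^\gamma,t)\to M_0\quad\hbox{for }0<\gamma<\frac{da}{1+a}.
\end{equation}
If $a>1/(d-1)$, values $\gamma>1$ are allowed, and no crossover can occur
at $h\sim A$.

Now assume Eqn.~(\ref{cgs}). At $A=0$ the integral equals
$2g_0\arctan(\pi/2h)$, which has the form of Eqn.~(\ref{iso}). The bound
$1-e^{-x}\le x^a$ gives Eqn.~(\ref{cross}) for every $a<1$. Hence
$M(A^\gamma,t)\to M_0>0$ for $1<\gamma<d/2$. Yet the integral is at most
$4g_0h/A$, which tends to zero at these fields. This contradiction rules
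out Eqn.~(\ref{cgs}).

The contradiction survives the addition of any background that is $O(h)$
uniformly in $t$, and linear up to $O(h^{1+\eta})$ at $t=0$. It also
survives replacing $e^{-x}$ by any $\Phi(x)\in[0,1]$ with
$\Phi(\infty)=0$ and $1-\Phi(x)\le Cx^a$ for some $a>1/(d-1)$.

To summarize, the exponential tail of the Yang-Lee zeroes cannot be
extended across the critical region of a disordered Ising ferromagnet in
$d\ge3$ in the form proposed. If the magnetization does jump at $T_c$,
then either the critical isotherm is more singular than Eqn.~(\ref{iso}),
or the crossover is too slow to satisfy Eqn.~(\ref{cross}) with
$a>1/(d-1)$. Excluding these two possibilities remains open. Our proof is
specific to Ising spins, so for the manganite data it removes the Ising
basis of the fit without determining the correct Heisenberg equation of
state.

\end{document}
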